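\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\var}{var}

\title[Lattice identities and varieties of finite degree]
{Identities in subvariety lattices\\ of semigroup varieties\\ of finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, for every $n$, the lattices of varieties of semigroups
with completely regular $n$th power satisfy a non-trivial identity. This
yields a description of the non-permutative semigroup varieties that omit
a certain 3-element semigroup and its dual and whose subvariety lattice
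satisfies a non-trivial identity or quasiidentity. We also determine
which of the standard identities of finite degree, with period greater
than~1, force a non-trivial identity in the subvariety lattice.
\end{abstract}

\maketitle

\section{Introduction and summary}\label{intr}

Let $\mathrm L(\mathcal V)$ be the lattice of subvarieties of a
semigroup variety $\mathcal V$. A central question about these lattices
is when they satisfy a non-trivial identity; see Sections~11 and~12
of~\cite{SVV}. They never do if $\mathcal V$ is
overcommutative~\cite{Burris-Nelson}. For such $\mathcal V$,
Shaprynski\v{\i}~\cite{Shaprynskii} replaced $\mathrm L(\mathcal V)$ by
the lattice of overcommutative subvarieties and answered the question
for that lattice. Here we consider the whole lattice
$\mathrm L(\mathcal V)$ for periodic $\mathcal V$.

A variety is \emph{permutative} if it satisfies
$x_1\cdots x_n=x_{g(1)}\cdots x_{g(n)}$ for a non-trivial permutation
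$g$. It has \emph{finite degree} if it satisfies an identity
\begin{equation}\label{degree}
x_1\cdots x_n=x_1\cdots x_{i-1}(x_i\cdots x_j)^{m+1}x_{j+1}\cdots x_n
\end{equation}
with $1\le i\le j\le n$ and $m\ge1$. This is equivalent to all its
nilsemigroups being nilpotent~\cite{Sapir-Sukhanov,Tishchenko-Volkov}.
If $\mathrm L(\mathcal V)$ satisfies a non-trivial quasiidentity then
$\mathcal V$ is permutative or has finite degree; we recall the argument
in Section~\ref{proof}. The second class contains all periodic group
varieties, so one cannot approach it by listing subvarieties.

Put
$$\mathcal{CR}_{n,m}=\var\{x_1\cdots x_n=(x_1\cdots x_n)^{m+1}\}.$$
This variety consists of the semigroups $S$ such that $S^n$ is a union of
groups of exponent dividing $m$. The lattice
$\mathrm L(\mathcal{CR}_{1,m})$ is modular by the theorem of
Pastijn~\cite{Pastijn} and Petrich and Reilly~\cite{Petrich-Reilly},
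which rests on the work of Pol\'ak~\cite{Polak}. Volkov and Ershova
proved that $\mathrm L(\mathcal{CR}_{2,m})$ is
modular~\cite{Volkov-Ershova}, see also~\cite{Ershova-Volkov}, and
Volkov described all varieties with modular subvariety
lattice~\cite{Volkov-92}. For large $n$ modularity fails. To our
knowledge, it has not been known whether any identity holds in
$\mathrm L(\mathcal{CR}_{n,m})$ for arbitrary $n$. Our main result is

\begin{theorem}\label{main}
For every $n$ there is a non-trivial lattice identity that holds in
$\mathrm L(\mathcal{CR}_{n,m})$ for all $m$.
\end{theorem}

Let $\mathcal H=\var\{x^2=xyx=0\}$. Let $\mathcal P$ be the variety
generated by the semigroup $\{e,a,0\}$ in which $e^2=e$, $ea=a$ and all
other products are $0$, and let $\overleftarrow{\mathcal P}$ be its dual.

\begin{theorem}\label{criterion}
Let $\mathcal V$ be a non-permutative semigroup variety containing
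neither $\mathcal P$ nor $\overleftarrow{\mathcal P}$. The following are
equivalent:
\begin{itemize}
\item[$a)$] some non-trivial identity holds in $\mathrm L(\mathcal V)$;
\item[$b)$] some non-trivial quasiidentity holds in $\mathrm L(\mathcal V)$;
\item[$c)$] $\mathcal H\nsubseteq\mathcal V$;
\item[$d)$] $\mathcal V\subseteq\mathcal{CR}_{n,m}$ for some $n$ and $m$.
\end{itemize}
\end{theorem}

No restriction on the groups in $\mathcal V$ appears here. Every variety
of finite degree satisfies~\eqref{degree} with some $m\ge2$, since $m$
may be doubled. Among these identities, the ones in Theorem~\ref{main}
turn out to be the only ones that force a lattice identity.

\begin{theorem}\label{sharp}
Let $m\ge2$. The subvariety lattice of the variety given
by~\eqref{degree} satisfies a non-trivial identity if and only if $i=1$
and $j=n$.
\end{theorem}

The decomposition behind Theorem~\ref{main} also gives the following.

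\begin{corollary}\label{bands}
Every variety satisfying $x_1\cdots x_n=(x_1\cdots x_n)^2$ is finitely
based. It has finitely many subvarieties unless it contains all bands.
\end{corollary}

For $n=1$ this is the theorem of Biryukov, Fennemore and Gerhard
(see~\cite{SVV}), and the case $n=2$ was studied by
Gerhard~\cite{Gerhard}.

We do not obtain a description of all varieties with a non-trivial
identity in the subvariety lattice. The cases left aside are listed in
Remark~\ref{open}.

Section~\ref{prel} contains two lemmas on lattices. In
Section~\ref{decomp} we decompose the lattice
$\mathrm L(\mathcal{CR}_{n,m})$. Theorems~\ref{main} and~\ref{criterion}
and Corollary~\ref{bands} are proved in Section~\ref{proof}, and
Theorem~\ref{sharp} in Section~\ref{proof sharp}.

\section{Preliminaries on lattice identities}\label{prel}

Call a class of lattices \emph{tame} if its members satisfy a common
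non-trivial identity. The variety generated by a tame class is tame, and
so is the class of dual lattices.

\begin{lemma}\label{positive}
Suppose that all lattices in a class $\mathbf K$ satisfy a universally
quantified disjunction of equations that fails in some lattice. Then
$\mathbf K$ is tame.
\end{lemma}

\begin{proof}
Every lattice embeds in a simple lattice (see~\cite{Gratzer}), so the
sentence fails in a simple lattice $A$. It holds in all homomorphic
images of sublattices of ultraproducts of members of $\mathbf K$. By
J\'onsson's Lemma~\cite{Jonsson}, $A$ is not in the variety generated by
$\mathbf K$.
\end{proof}

In particular, a finite union of tame classes is tame, and so is any
class of lattices of bounded size. Part~(i) of the next lemma is a known
property of Mal'cev products of lattice varieties (cf.~\cite{Day}).

\begin{lemma}\label{extension}
Let $\mathbf K$ be a tame class and $h\ge0$. The following classes are
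tame:
\begin{itemize}
\item[(i)] the lattices having a congruence whose quotient lattice and
all of whose classes lie in $\mathbf K$;
\item[(ii)] the lattices $\varphi(L)$, where $\varphi$ is a lattice
homomorphism such that, whenever $a_0\le\dots\le a_{h+1}$ in $L$, we have
$\varphi([a_s,a_{s+1}])\in\mathbf K$ for some $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the identity $p=q$ hold in $\mathbf K$ and fail in a lattice $B$. We
may assume that $p\le q$ in all lattices. For terms $a\le b$, let
$E[a,b]$ be the equation obtained from $p=q$ by replacing each variable
$x_r$ with $(y_r\vee a)\wedge b$, where the $y_r$ are new variables.

(i) In a lattice of this kind, the values of $p$ and $q$ lie in one
congruence class. Hence $E[p,q]$ holds identically. To see that this
identity is non-trivial, choose values $a<b$ of $p$ and $q$ in $B$.
Adjoin to $B$ a disjoint copy $B'$ of $B$, placing each element of $B'$
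above exactly those elements of $B$ that are $\le a$ and below exactly
those that are $\ge b$. The result is a lattice: for $x\in B'$ and
$y\in B$ the join $x\vee y$ is $x$ if $y\le a$ and is $b\vee y$
otherwise, and dually. Both $B$ and $B'$ are sublattices, and
$B'\subseteq[a,b]$. So $E[p,q]$ fails.

(ii) Put $a_s=x_0\vee\dots\vee x_s$. The lattice $\varphi(L)$ satisfies
the disjunction of the equations $E[a_s,a_{s+1}]$, $0\le s\le h$, taken
with disjoint sets of new variables. This disjunction fails in the
ordinal sum of $h+1$ copies of $B$ alternating with $h+2$ singletons.
Apply Lemma~\ref{positive}.
\end{proof}

\section{Decomposition of the lattice $\mathrm L(\mathcal{CR}_{n,m})$}
\label{decomp}

Fix $n$ and $m$, and put $\omega=mn$. Let $F$ be the free semigroup over
a countably infinite alphabet. We write $\equiv$ for equality of words
and $\con(w)$ for the set of letters of $w$, its \emph{content}. A word
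is \emph{long} if its length is at least $n$, and \emph{short}
otherwise. Let $D_C$ be the set of long words with content $C$, and let
$\theta$ be the fully invariant congruence of $\mathcal{CR}_{n,m}$.
Modulo $\theta$, a long word $u$ lies in a group with identity element
$u^\omega$.

By a \emph{theory} we mean a fully invariant congruence on $F$ that
contains $\theta$ and relates only words with equal contents. The
theories form a lattice $\mathbf T$, dual to the interval between the
variety of semilattices and $\mathcal{CR}_{n,m}$. The variety of
semilattices is a neutral atom of the lattice of semigroup
varieties~\cite{Volkov-05}. Therefore
\begin{equation}\label{neutral}
\mathrm L(\mathcal{CR}_{n,m})\ \text{embeds in the dual of}\
\mathbf 2\times\mathbf T,
\end{equation}
where $\mathbf 2$ is the 2-element chain.

The \emph{short part} of a theory $\rho$ consists of the pairs of short
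words in $\rho$ and of the short words $w$ with $w\,\rho\,w^{\omega+1}$.

\begin{lemma}\label{short}
A theory is determined by its short part and its restriction to long
words. The number of possible short parts is bounded in terms of $n$.
\end{lemma}

\begin{proof}
If $w$ is short and $v$ is long, then $w\,\rho\,v$ if and only if
$w\,\rho\,w^{\omega+1}$ and $w^{\omega+1}\,\rho\,v$. Up to renaming
letters, the number of pairs of short words depends only on $n$.
\end{proof}

\begin{lemma}\label{simple}
Each semigroup $D_C/\theta$ is completely simple.
\end{lemma}

\begin{proof}
Put $S=F/\theta$. The ideal $S^n$ is a union of groups and hence a
semilattice of completely simple semigroups. Let $[u]$ be the component
of $u\in S^n$. If $v\in S^n$ is a factor of $u$ in $S$ then $[u]\le[v]$,
because $u=u^\omega uu^\omega$. For $a\in S$ and $u\in S^n$, the element
$ua$ is a factor of $(au)^{\omega+1}=au$, and conversely. Thus
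$$[au]=[ua]=[ua\cdot au]\le[a^2u]\le[au],$$
whence $[au]=[a^\omega u]=[a^\omega][u]$. It follows that, for a word
$w$, the component $[wu]$ depends only on $[u]$ and $\con(w)$. So, for
$v,w\in D_C$, we have $[w]=[ww]=[vw]=[vv]=[v]$. Conversely, words in one
component have the same content, since $\theta$ preserves contents.
\end{proof}

We use the kernel and the one-sided traces of a congruence
(see~\cite{Pastijn-Petrich}). For a theory $\rho$ and $u,v\in D_C$, write
$u\sim_\rho v$ if $v^\omega u\,\rho\,u$. By Lemma~\ref{simple}, this
means that $u$ and $v$ are $\mathcal R$-related in $F/\rho$. Two
properties will be used without comment:
\begin{itemize}
\item $\sim_\rho$ is preserved by substitutions and left multiplication;
\item $u\sim_\rho v$ whenever $u$ is a long prefix of $v$ and
$\con(u)=\con(v)$.
\end{itemize}
Let $\lambda_C(\rho)$ be the relation $\sim_\rho$ on $D_C$, and let
$\mu_C(\rho)$ be its left-right dual. Fix $e\in D_C$ that is idempotent
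modulo $\theta$, and let $\kappa_C(\rho)$ be the congruence induced by
$\rho$ on the group $eD_Ce/\theta$.

\begin{lemma}\label{triple}
The maps $\rho\mapsto\rho|_{D_C}$, $\lambda_C$, $\mu_C$ and $\kappa_C$
are lattice homomorphisms on $\mathbf T$. The restriction $\rho|_{D_C}$
and the triple $(\lambda_C(\rho),\mu_C(\rho),\kappa_C(\rho))$ determine
each other.
\end{lemma}

\begin{proof}
All four maps clearly preserve meets. On words with content $C$, the maps
$w\mapsto w^{\omega+1}$ and $w\mapsto ewe$ preserve every theory. Modulo
$\theta$ they are retractions onto $D_C$ and $eD_Ce$. Applying them to a
chain of words that witnesses a join, we see that restriction to $D_C$
and $\kappa_C$ preserve joins. Since $v^\omega u\sim_\theta v$, we have
$\lambda_C(\rho)=\rho|_{D_C}\vee\lambda_C(\theta)$. So $\lambda_C$
preserves joins, and dually so does $\mu_C$. Finally, elements $u,v$ of a
completely simple semigroup are equal if and only if they are
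$\mathcal R$-related, $\mathcal L$-related, and $eue=eve$.
\end{proof}

Call a theory $\rho$ \emph{left faithful} if in any two $\rho$-related
words the first occurrences of letters come in the same order. The same
is then true of $\sim_\rho$-related words. Call $\rho$ \emph{left
shallow} if $u\sim_\rho v$ for all long words $u,v$ with the same content
and the same prefix of length $n$. \emph{Right faithful} and \emph{right
shallow} theories are defined dually.

\begin{lemma}\label{dichotomy}
A theory is left shallow if and only if it is not left faithful.
\end{lemma}

\begin{proof}
A left shallow theory $\rho$ has $t^nxy\sim_\rho t^nyx$, so it is not
left faithful. Conversely, let $s\,\rho\,s'$, where $x$ first occurs
before $y$ in $s$ but after $y$ in $s'$. Let $au$ and $av$ have the same
content, where $a$ has length $n$. Put
$$e\equiv a^\omega,\qquad f\equiv(eue)^\omega,\qquad g\equiv(eve)^\omega.$$
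Substitute $f$ for $x$, $g$ for $y$, and $e$ for all other letters.
Modulo $\theta$, the word $e$ is an identity element for $f$ and $g$. So
$s$ and $s'$ become products of $f$ and $g$ that begin with $f$ and with
$g$, respectively. Hence $f\sim_\rho g$ and $af\sim_\rho ag$. Modulo
$\theta$, the words $af$ and $ag$ begin with $au$ and $av$. Thus
$au\sim_\rho av$.
\end{proof}

\begin{lemma}\label{shallow}
If $\rho$ is left shallow then $\lambda_C(\rho)$ has at most $|C|^n$
classes, and all relations $\lambda_C(\rho)$ are determined by those with
$|C|\le2n+1$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $|C|>2n+1$ and $u,v\in D_C$. Let $Y$ be the
set of letters in the prefixes of length $n$ of $u$ and $v$, and choose
$z\in C\setminus Y$. Let the substitution $\varphi$ send all letters of
$C\setminus Y$ to $z$, and let $\psi$ send $z$ to the product of these
letters; both fix $Y$. By shallowness, $\psi\varphi(u)\sim_\rho u$ and
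$\psi\varphi(v)\sim_\rho v$. Hence $u\sim_\rho v$ is equivalent to
$\varphi(u)\sim_\rho\varphi(v)$, which involves at most $2n+1$ letters.
\end{proof}

The following operators are analogues of those used by
Pol\'ak~\cite{Polak} for $n=1$. For a theory $\rho$, put
$$p\,\rho_0\,q\iff\con(p)=\con(q)\ \text{ and }\ pZ\sim_\rho qZ,$$
where $Z\equiv z_1\cdots z_n$ is a product of distinct letters not in
$p$. This is an equivalence relation containing $\rho$. It is preserved
by substitutions and left multiplication, and replacing $z_1$ with $tz_1$
shows that it is preserved by right multiplication. So $\rho_0$ is a
theory. The theory $\rho_1$ is defined dually.

\begin{lemma}\label{operator}
Let $\rho$ and $\sigma$ be theories.
\begin{itemize}
\item[(i)] Let $\con(p)=\con(q)$ and $z\notin\con(p)$. If
$pzr\sim_\rho qzr'$ for some possibly empty words $r,r'$, then
$p\,\rho_0\,q$. If $p,q$ are long and $p\,\rho_0\,q$, then
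$pz\sim_\rho qz$.
\item[(ii)] $(\rho\wedge\sigma)_0=\rho_0\wedge\sigma_0$. If $\rho$ and
$\sigma$ are left faithful then $(\rho\vee\sigma)_0=\rho_0\vee\sigma_0$.
\item[(iii)] If $\rho$ is not left faithful then $\rho_0$ is neither left
nor right faithful.
\item[(iv)] $(\rho_0)_0=\rho_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Substitute $Z$ for every letter outside $\con(p)$. The resulting
words have the long prefixes $pZ$ and $qZ$ of full content, so
$pZ\sim_\rho qZ$. For the second claim, substitute $z$ for every $z_s$.

(ii) The claim on meets follows from Lemma~\ref{triple}. Let
$(p,q)\in(\rho\vee\sigma)_0$. By the same lemma, $pZ$ and $qZ$ are joined
by a chain of words in which neighbours are related by $\sim_\rho$ or
$\sim_\sigma$. All these words have the same order of first occurrences.
So the $s$th word has the form $p_sz_1r_s$ with $\con(p_s)=\con(p)$.
By~(i), the words $p_s$ form a chain from $p$ to $q$ in which neighbours
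are related by $\rho_0$ or $\sigma_0$. The reverse inclusion is clear.

(iii) By Lemma~\ref{dichotomy} we have $t^nxy\,\rho_0\,t^nyx$.

(iv) If $(p,q)\in(\rho_0)_0$ then $(qZ)^\omega pZZ'\sim_\rho pZZ'$, where
$Z'$ is a product of $n$ further letters. Replacing $Z'$ with $Z$ and
passing to prefixes gives $qZ\sim_\rho pZ$.
\end{proof}

A \emph{node} is a possibly empty word $\nu$ over $\{0,1\}$. Define
$\rho_\nu$ by $\rho_\varnothing=\rho$ and $\rho_{\nu s}=(\rho_\nu)_s$.
The node $\nu0$ is \emph{active for} $\rho$ if $\rho_\nu$ is left
faithful, and $\nu1$ is active if $\rho_\nu$ is right faithful. The empty
node is always active. By Lemma~\ref{operator}(iii) and its dual,
prefixes of active nodes are active.

\begin{proposition}\label{decomposition}
\textup{(i)} Having the same active nodes is a congruence on $\mathbf T$
with a distributive quotient lattice. On each class of this congruence,
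$\rho\mapsto\rho_\nu$ is a lattice homomorphism for every active $\nu$.

\textup{(ii)} Let $\rho$ and $\sigma$ have the same active nodes. Suppose
that, for each active $\nu$, the theories $\rho_\nu$ and $\sigma_\nu$
agree on $D_C$ whenever $|C|\le2n+1$, and that
$\kappa_C(\rho_\nu)=\kappa_C(\sigma_\nu)$ for all $C$. Then $\rho$ and
$\sigma$ agree on long words.
\end{proposition}

\begin{proof}
(i) The left faithful theories form an ideal of $\mathbf T$. By
Lemmas~\ref{triple} and~\ref{dichotomy}, its complement is closed under
meets. The dual statements also hold. Let $\mathbf T_\nu$ be the set of
theories for which $\nu$ is active. The map $\rho\mapsto\rho_\nu$
preserves meets, so $\mathbf T_\nu$ is closed downwards and its
complement is closed under meets.

By induction on the length of $\nu$, the set $\mathbf T_\nu$ is closed
under joins and $\rho\mapsto\rho_\nu$ preserves joins on it. Indeed, let
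$\rho,\sigma\in\mathbf T_{\nu0}\subseteq\mathbf T_\nu$. Then
$(\rho\vee\sigma)_\nu=\rho_\nu\vee\sigma_\nu$ is left faithful, and
$(\rho\vee\sigma)_{\nu0}=\rho_{\nu0}\vee\sigma_{\nu0}$ by
Lemma~\ref{operator}(ii). The case of $\nu1$ is dual. Thus each partition
of $\mathbf T$ into $\mathbf T_\nu$ and its complement is the kernel of a
homomorphism to $\mathbf 2$, and (i) follows.

(ii) We prove by induction on $|C|$ that $\rho_\nu$ and $\sigma_\nu$
agree on $D_C$ for all active $\nu$. Let $|C|>2n+1$. By
Lemma~\ref{triple} and duality, it suffices to show that
$\lambda_C(\rho_\nu)=\lambda_C(\sigma_\nu)$. If $\nu0$ is not active,
this follows from Lemmas~\ref{dichotomy} and~\ref{shallow}. Let $\nu0$ be
active. Every word of $D_C$ is $\sim_\theta$-related to its prefix $pz$,
where $z\in C$ and $p\in D_{C\setminus\{z\}}$. By faithfulness and
Lemma~\ref{operator}(i), two such words $pz$ and $qz'$ are related by
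$\lambda_C(\rho_\nu)$ if and only if $z\equiv z'$ and
$p\,\rho_{\nu0}\,q$. The same holds for $\sigma$, and the induction
hypothesis applies to $\nu0$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{criterion}}\label{proof}

In the next lemma and in the proof of Theorem~\ref{main}, $n$ is fixed
while $m$ ranges over all positive integers.

\begin{lemma}\label{bounded}
For every $k$, the lattices $\{\rho|_{D_C}:\rho\in\mathbf T\}$ with
$|C|\le k$ form a tame class.
\end{lemma}

\begin{proof}
We use induction on $k$. The lattices $\kappa_C(\mathbf T)$ are modular,
being sublattices of congruence lattices of groups. By Lemma~\ref{triple}
and duality, it suffices to consider the lattices $\lambda_C(\mathbf T)$.
If $|C|=1$ they are trivial. Let $|C|=k>1$.

Call a word of $D_C$ \emph{ordinary} if it has a prefix $pz$ with
$z\in C$ and $p\in D_{C\setminus\{z\}}$. Any other word of $D_C$ is
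$\sim_\theta$-related to its prefix of length $n$, which lies in the set
$Y$ of words of length $n$ with content $C$. Consider the following
statements about a theory $\sigma$:
\begin{itemize}
\item $\sigma$ is not left faithful;
\item $y\sim_\sigma y'$, for given $y,y'\in Y$;
\item $y$ is $\sim_\sigma$-related to an ordinary word, for a given
$y\in Y$.
\end{itemize}
There are at most $h=1+k^{2n}+k^n$ of them, and each remains true when
$\sigma$ increases. So, among any $h+1$ consecutive intervals of
$\mathbf T$, there is one on which none of the statements changes its
truth value. By Lemma~\ref{extension}(ii), it remains to show that the
lattices $\lambda_C([\rho,\tau])$, for such intervals $[\rho,\tau]$, form
a tame class.

If $\rho$ is not left faithful then $\lambda_C(\rho)$ has at most $k^n$
classes, so $\lambda_C([\rho,\tau])$ has bounded size. Otherwise all
theories in the interval are left faithful. Each word of $D_C$ is then
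$\sim_\rho$-related either to an ordinary word or to a word of $Y$ that
is $\sim_\tau$-related to no ordinary word. On the latter words, all
relations $\sim_\sigma$ with $\sigma\in[\rho,\tau]$ agree. Hence
$\lambda_C(\sigma)$ is determined by its restriction to ordinary words.
By Lemma~\ref{operator}(i), it is therefore determined by the tuple
$$\bigl(\sigma_0|_{D_{C\setminus\{z\}}}\bigr)_{z\in C}.$$
By Lemmas~\ref{triple} and~\ref{operator}(ii), this tuple depends
homomorphically on $\sigma\in[\rho,\tau]$. Thus $\lambda_C([\rho,\tau])$
lies in the variety generated by the lattices considered for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathbf M$ be a class of the congruence in
Proposition~\ref{decomposition}(i). Send $\rho\in\mathbf M$ to the family
consisting of all $\rho_\nu|_{D_C}$ with $|C|\le2n+1$ and all
$\kappa_C(\rho_\nu)$, where $\nu$ runs over the active nodes. This is a
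lattice homomorphism into a product of modular lattices and of lattices
from Lemma~\ref{bounded} with $k=2n+1$. Such products form a tame class.
By Proposition~\ref{decomposition}(ii) and Lemma~\ref{short}, the classes
of the kernel of this homomorphism have size bounded in terms of $n$.

By Lemma~\ref{extension}(i), the lattices $\mathbf M$ form a tame class.
The quotient of $\mathbf T$ with these classes is distributive, so a
second application of the lemma shows that the lattices $\mathbf T$ form
a tame class. It remains to use~\eqref{neutral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The implication $a)\longrightarrow b)$ is trivial, and
$d)\longrightarrow a)$ is Theorem~\ref{main}. The other two implications
are essentially known (see~\cite{SVV,Tishchenko}); we include the
arguments.

$b)\longrightarrow c)$. For a subgroup $G$ of the symmetric group
$\mathbb S_r$, consider the subvariety of $\mathcal H$ given by
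$x_1\cdots x_{r+1}=0$ and $x_1\cdots x_r=x_{g(1)}\cdots x_{g(r)}$,
$g\in G$. These varieties form a sublattice dual to the subgroup lattice
$\Sub(\mathbb S_r)$. Every finite lattice embeds in some
$\Sub(\mathbb S_r)$ by~\cite{Pudlak-Tuma}, and every non-trivial
quasiidentity fails in a finite lattice~\cite{Budkin-Gorbunov}. So none
holds in $\mathrm L(\mathcal H)$.

$c)\longrightarrow d)$. An identity of $\mathcal V$ that fails in
$\mathcal H$ has the form $x_1\cdots x_r=w$. As $\mathcal V$ is not
permutative, either $w$ omits some $x_s$ or $w$ has length greater than
$r$. In the first case, substituting $x_s^2$ for $x_s$ yields an
identity~\eqref{degree}. In the second case $\mathcal V$ satisfies an
identity~\eqref{degree} by~\cite{Sapir-Sukhanov,Tishchenko-Volkov}.

Let $S\in\mathcal V$ and let $e,f\in S$ be idempotents. In~\eqref{degree}
substitute $eyf$ for $x_i$, $e$ for the preceding letters and $f$ for the
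following ones. This shows that $eyf$ is a group element for every
$y\in S$.

An identity fails in $\mathcal P$ only if its sides have different
contents, or exactly one side ends with a given letter $y$ that occurs
in that side once. The first case reduces to the second upon multiplying
on the right by a letter present in only one side. Multiply such an
identity of $\mathcal V$ on the left by a new letter, and substitute $e$
for all letters except $y$. We get $ey=e$ or $ey=eyt$, where $t$ is a
non-empty product of $e$ and $y$. In both cases $ey=eyf$ for some
idempotent $f$, so $ey$ is a group element.

Together with the dual argument, this shows that the group elements form
an ideal of $S$. The Rees quotient by this ideal is a nilsemigroup
satisfying~\eqref{degree}, and hence it satisfies $x_1\cdots x_n=0$. The
subgroups of $S$ have exponent dividing $m$. Thus
$S\in\mathcal{CR}_{n,m}$.
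\end{proof}

\begin{proof}[Proof of Corollary~\ref{bands}]
Here $m=1$, so the maps $\kappa_C$ are trivial. The sets $D_C/\theta$ are
finite because finitely generated bands are finite~\cite{Green-Rees}. By
Lemma~\ref{operator}(iv) and its dual, $\rho_\nu$ does not change when
equal adjacent symbols of $\nu$ are contracted into one. For an
alternating node $\nu$, let $d_\nu(\rho)$ record the restrictions of
$\rho_\nu$ to the sets $D_C$ with $C\subseteq\{x_1,\dots,x_{2n+1}\}$, and
the sides on which $\rho_\nu$ is not faithful. These data lie in a fixed
finite ordered set. They increase when $\rho$ increases or $\nu$ is
prolonged. By Proposition~\ref{decomposition}(ii) and Lemma~\ref{short},
they determine $\rho$, once its short part is given.

Consider an ascending chain of theories. Along each of the two infinite
alternating sequences, $d_\nu$ attains its greatest value at some node
and some member of the chain, and is constant beyond them. Only finitely
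many shorter nodes remain, so the chain stabilizes. By~\eqref{neutral},
$\mathrm L(\mathcal{CR}_{n,1})$ satisfies the descending chain condition.
Hence all its members are finitely based.

Now let $\mathcal V\subseteq\mathcal{CR}_{n,1}$ satisfy an identity $u=v$
that fails in some band. We may assume that $\con(u)=\con(v)$: otherwise
multiply both sides on the right by a new letter followed by all letters
of $uv$. Let $\rho$ be the theory of the join of $\mathcal V$ with the
variety of semilattices, so that $u\,\rho\,v$.

We claim that some node is not active for $\rho$. By~\cite{Green-Rees},
two words with the same content of size at least~2 are equal in all bands
if they have the same last letter to appear, their prefixes before its
first occurrence are equal in all bands, and the dual conditions hold. If
all nodes are active for a theory $\sigma$, they are active for
$\sigma_0$ and $\sigma_1$. Lemma~\ref{operator}(i), applied to the
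$(\omega+1)$th powers of $\sigma$-related words, and induction on the
size of the content then show that all identities in $\sigma$ hold in
bands. This proves the claim.

Let $\nu$ be a node not active for $\rho$. By
Lemma~\ref{operator}(iii), $\rho_\nu$ is faithful on neither side. Every
sufficiently long alternating node $\nu'$ contains $\nu$ as a
subsequence, and then $\sigma_{\nu'}\supseteq\rho_\nu$ for every theory
$\sigma\supseteq\rho$. So the active nodes of such theories contract to
alternating nodes of bounded length. By
Proposition~\ref{decomposition}(ii) and Lemma~\ref{short}, there are
finitely many theories above $\rho$. Since the variety of semilattices is
neutral, $\mathrm L(\mathcal V)$ is finite.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{proof sharp}

Sufficiency is Theorem~\ref{main}. If $i>1$ then~\eqref{degree} follows
from $xy=xy^{m+1}$, and the case $j<n$ is dual. So it suffices to prove
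that $\mathrm L(\mathcal W)$ satisfies no non-trivial identity, where
$$\mathcal W=\var\{xy=xy^{m+1}\},\qquad m\ge2.$$
As in~\cite{Burris-Nelson}, we shall find partition lattices
$\Part(\{1,\dots,k\})$, although only as homomorphic images of
sublattices. From now on, $i$ and $j$ range over $\{1,\dots,k\}$.

Fix distinct letters $c$, $z$, $a_1,\dots,a_{mk}$, $y_1,\dots,y_k$, and
put $Y=\{y_1,\dots,y_k\}$. Let $w\equiv dv$, where $d$ is a letter. The
\emph{zone} of $w$ is the longest prefix of $v$ not containing $d$. If
$z$ occurs in the zone, the part of the zone after the last occurrence of
$z$ is the \emph{tail} of $w$. The \emph{weight} of $y_g$ in a word $t$
is the number of letters $x$ such that the number of occurrences of the
factor $xy_g$ in $t$ is not divisible by $m$. Let $A_l$ be the set of
words having a tail in which $y_l$ is the first letter from $Y$ to occur
and each $y_g$ has weight $mg$. We shall use the following observation.
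\begin{itemize}
\item[$(*)$] Inserting $v^m$ directly before an occurrence of the first
letter of $v$ changes the number of occurrences of each factor of
length~2 by a multiple of $m$.
\end{itemize}

\begin{lemma}\label{saturated}
If $\mathcal W$ satisfies $w=w'$ and $w\in A_l$, then $w'\in A_l$.
\end{lemma}

\begin{proof}
It suffices to compare $dpvq$ and $dpv^{m+1}q$, where $d$ is a letter and
$p,q$ may be empty. If $d$ occurs in $pv$, the zones coincide. Otherwise
the zones are $pvq'$ and $pv^{m+1}q'$ for some $q'$. If $z$ occurs in
$vq'$, the tails coincide. If not, either neither tail exists or the
tails are $tvq'$ and $tv^{m+1}q'$ for some $t$. These words have the same
order of first occurrences, and the same weights by~$(*)$.
\end{proof}

Put
$$a\equiv a_1\cdots a_{mk},\qquad
b\equiv\prod_{g=1}^{k}\prod_{h=1}^{mg}a_hy_g,\qquad
s_i\equiv a(a_1y_i)^mb,\qquad w_i\equiv cbzs_icz.$$
The tail of $w_i$ is $s_i$, so $w_i\in A_i$. Note that
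$\con(s_i)=\con(b)$.

\begin{lemma}\label{rigid}
Let $\varphi$ be a substitution and let $p,q$ be possibly empty words.
Suppose that $p\varphi(w_i)q\in A_l$. Then either
$p\varphi(w_j)q\in A_l$, or $l=i$ and $p\varphi(w_j)q\in A_j$.
\end{lemma}

\begin{proof}
The two words are $E\varphi(s_i)G$ and $E\varphi(s_j)G$, where
$E\equiv p\varphi(cbz)$ and $G\equiv\varphi(cz)q$. Write $E\equiv dE'$
with $d$ a letter. If $d$ occurs in $E'$, the zones coincide and we are
done. Otherwise $d$ does not occur in $\varphi(b)$. Then the zones are
$E'\varphi(s_i)G'$ and $E'\varphi(s_j)G'$, where $G'$ is the longest
prefix of $G$ without $d$. If $z$ occurs in $\varphi(b)G'$, the tails
coincide. So we may assume that it does not. The tails are then
$$t\varphi(s_i)G'\quad\text{and}\quad t\varphi(s_j)G',$$
where $t$ is the part of $E'$ after its last $z$.

Since $b$ begins with $a_1$, observation~$(*)$ shows that both tails have
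the same weights as $t\varphi(ab)G'$. It remains to compare their first
letters from $Y$. These coincide if $t\varphi(a)$ contains a letter from
$Y$. Assume that it does not.

\emph{Case} 1: $p$ is non-empty. Then $d$ does not occur in
$\varphi(cbz)$, so $G'$ begins with $\varphi(cz)$. Hence $z$ does not
occur in $\varphi(cbz)$, and $t$ contains the factor $\varphi(b)$.
Therefore $\varphi(s_i)$ and $\varphi(s_j)$ contain no letter from $Y$.
In both tails the first such letter is the first one in $G'$.

\emph{Case} 2: $p$ is empty. Then $G$ begins with $d$, so $G'$ is empty.
All letters from $Y$ in $t\varphi(s_i)$ lie in the blocks $\varphi(y_h)$.
The number of occurrences of $y_h$ in $s_i$ is a multiple of $m$. So
factors of length~2 inside these blocks do not affect the weights. Only
the junctions $\varphi(a_r)\varphi(y_h)$ with $r\le mh$ contribute.

Every $y_g$ has positive weight, so it is the first letter of some
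$\varphi(y_h)$. Thus the first letters of
$\varphi(y_1),\dots,\varphi(y_k)$ are a permutation of $Y$. If
$\varphi(y_h)$ begins with $y_g$, then the weight $mg$ of $y_g$ is at
most $mh$, so $g\le h$. The permutation is therefore the identity. Hence
the first letters from $Y$ in the two tails are $y_i$ and $y_j$.
\end{proof}

For a partition $\pi$ of $\{1,\dots,k\}$, let $\mathbf M_\pi$ be the set
of fully invariant congruences $\sigma$ on $F$ that contain the
identities of $\mathcal W$ and have the following two properties:
\begin{itemize}
\item $w_i\,\sigma\,w_j$ whenever $i$ and $j$ lie in one block of $\pi$;
\item for each block $B$ of $\pi$, the set $\bigcup_{l\in B}A_l$ is a
union of $\sigma$-classes.
\end{itemize}
By Lemmas~\ref{saturated} and~\ref{rigid}, the least fully invariant
congruence containing the identities of $\mathcal W$ and having the first
property also has the second. So $\mathbf M_\pi$ is non-empty. The sets
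$\mathbf M_\pi$ are pairwise disjoint, because $\pi$ is recovered from
the restriction of $\sigma$ to $\{w_1,\dots,w_k\}$.

The sets $A_l$ are pairwise disjoint as well. Hence, for
$\sigma\in\mathbf M_\pi$ and $\sigma'\in\mathbf M_{\pi'}$, we have
$\sigma\wedge\sigma'\in\mathbf M_{\pi\wedge\pi'}$ and
$\sigma\vee\sigma'\in\mathbf M_{\pi\vee\pi'}$. So the union of the sets
$\mathbf M_\pi$ is a sublattice of the dual of $\mathrm L(\mathcal W)$,
and it maps homomorphically onto $\Part(\{1,\dots,k\})$. The number $k$
is arbitrary, and finite partition lattices satisfy no common non-trivial
identity~\cite{Pudlak-Tuma}. This completes the proof of
Theorem~\ref{sharp}.\qed

\begin{remark}\label{dependence}
The identity in Theorem~\ref{main} must depend on $n$, because
$\mathrm L(\mathcal{CR}_{n,m})$ contains the dual of
$\Sub(\mathbb S_{n-1})$. The assumption on $\mathcal P$ and
$\overleftarrow{\mathcal P}$ in Theorem~\ref{criterion} cannot be
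dropped. Indeed, $\mathcal W$ is not permutative, as it contains all
bands, and it does not contain $\mathcal H$.
\end{remark}

\begin{remark}\label{open}
Two classes of varieties are not classified here: permutative varieties,
and varieties of finite degree that contain $\mathcal P$ or
$\overleftarrow{\mathcal P}$. The proof of Theorem~\ref{sharp} needs
$m\ge2$, and we do not know whether $\mathrm L(\var\{xy=xy^2\})$
satisfies a non-trivial identity.
\end{remark}

\end{document}
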